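\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\BR}{\mathbb R}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\ot}{\otimes}
\newcommand{\op}{\oplus}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Um}{Um}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\begin{center}
{\Large An elementary proof of an extension theorem for\\[3pt]
projective modules over real affine algebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Suppose that $A$ is a $d$-dimensional affine $\BR$-algebra and that
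$f\in A$ has no real zero. Ojanguren and Parimala (\cite{OP}, Theorem)
proved, for a domain $A$, that the $A_f$-module defined by a unimodular
row of length at least $d$ is extended from $A$. Keshari (\cite{K1},
Theorem 3.10) generalized this from free to projective modules. We give
a new proof (\ref{final}) of his theorem, the free case included.

\medskip
\noindent{\bf Theorem.}
{\it Suppose that $A$ is an affine $\BR$-algebra of dimension $d$ and
that no real maximal ideal of $A$ contains the element $f$. If $P$ is a
projective $A$-module of rank at least $d-1$ and $(a,p)$ is unimodular in
$A_f\op P_f$, then $Q=(A_f\op P_f)/A_f(a,p)$ is extended from $A$.}
\medskip

The proof in \cite{K1}, which builds on \cite{OP}, starts with the
{\L}ojasiewicz inequality and a real Bertini theorem. It goes on to use
Serre's result on cohomological dimension, the divisibility of $SK_1$ and
the equality $K_1Sp=SK_1$ for curves, the proof of (\cite{Su2},
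Theorem 2.4), Bhatwadekar's symplectic lifting theorem, van der Kallen's
excision theorem and a theorem of Vaserstein. Keshari later found a short
passage from free to projective modules (\cite{K2}, \S3), which takes the
free case as given. For related cancellation theorems over real algebras
with few real points, see \cite{Ba} and \cite{BFL}.

Our proof uses none of the tools in that list, and $d=3$ is not a
separate case. Beyond standard commutative algebra and algebraic
geometry, it quotes only the four classical results
(\ref{bass})--(\ref{pic}). We complete along $f$, so that the ground field
becomes $\BR((f))$ and $-1$ becomes a sum of squares. The new step is
(\ref{key}): one entry of a unimodular row is written as a norm, and
explicit row operations then produce an $N$-th power, up to an error which
the binomial series absorbs.

Several ideas are borrowed. Treating $f$ as a scalar and patching at the
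end come from \cite{OP} and \cite{K1}. Cutting down to a curve in order to
reach a row containing an $n!$-th power is Suslin's strategy \cite{Su2}.
The proof of (\ref{proj}) is the argument of (\cite{K2}, \S3), which draws
on lemmas of Lindel and Wiemers. Lemma \ref{key} imitates, on rows, the
familiar use of the projection formula to divide the norm of a product of
a divisor class and a constant (see \cite{So} for such symbols).

\section{Preliminaries}

Rings are commutative and Noetherian, and projective modules are finitely
generated. For an element $p$ of a projective $D$-module $P$, let $O(p)$
be the ideal $\{\xi(p):\xi\in P^*\}$, and let $\Um(P)$ be the set of $p$
with $O(p)=D$. A row is {\it completable} if it is the image of
$e_1=(1,0,\dots,0)$ under an invertible matrix.

The first result we need is due to Bass (\cite{B}, \S9).

\begin{theorem}\label{bass}
If $P$ is a projective $D$-module of rank $>\dim D$ and
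$(a,p)\in\Um(D\op P)$, then $p+aq\in\Um(P)$ for some $q\in P$.
\end{theorem}

The second is Suslin's $n!$ theorem (\cite{Su1}; see also \cite{L},
Chapter III).

\begin{theorem}\label{suslin}
Over any ring, a unimodular row of length $n+1$ is completable if one of
its entries is an $n!$-th power.
\end{theorem}

The third is a case of the real Nullstellensatz (\cite{BCR}, \S4.1).

\begin{theorem}\label{real}
In an affine $\BR$-algebra without real maximal ideals, $-1$ is a sum of
squares.
\end{theorem}

The last is also well known; we recall the reason.

\begin{proposition}\label{pic}
If $D$ is an affine algebra of dimension $\le1$ over an algebraically
closed field of characteristic $0$, then $\Pic D$ is divisible.
\end{proposition}

\begin{proof}
We may take $D$ reduced, with normalization $D'$ and conductor
$\mathfrak c$. The sequence
$(D'/\mathfrak c)^*\to\Pic D\to\Pic D'\to0$ is exact (\cite{W}, Chapter I,
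\S3). The first group is divisible because $D'/\mathfrak c$ is Artinian.
The third is a quotient of the group of points of a product of Jacobians,
which is divisible (\cite{M}, \S6).
\end{proof}

For $r\in D$ and $v\in D^2$, consider the {\it transvection}
$$\tau_{r,v}:D^2\to D^2,\qquad x\mapsto x+r\det(x,v)\,v ,$$
where $v$ need not be unimodular. Transvections have determinant $1$. Let
$U(D)$ be the group they generate; we regard its elements as matrices
acting on rows. It contains the elementary matrices. It is normal in
$\GL_2(D)$, since $g^{-1}\tau_{r,v}\,g=\tau_{r/\det g,\,vg}$. Clearly
$U(D)\to U(D/I)$ is onto for every ideal $I$, and
$U(D_1\times D_2)=U(D_1)\times U(D_2)$.

For two rows, unimodular or not, we write $x\sim y$ if $y$ is obtained
from $x$ by repeatedly applying elements of $U(D)$ to pairs of entries.
Adding a multiple of one entry to another is such an operation.
Equivalent rows generate the same ideal, and if one is completable, so is
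the other. Ring homomorphisms preserve $\sim$. If $x\sim y$ modulo the
entries of a row $z$, then $(x,z)\sim(y,z)$.

\section{Main Theorem}

Put $K=\BR((t))$. Tensor products without a subscript are over $K$ in
(\ref{norm}) and (\ref{key}). We begin with a consequence of (\ref{pic}).

\begin{lemma}\label{idem}
Let $D$ be as in $(\ref{pic})$ and let $N\ge1$. Let $E\in M_2(D)$ be an
idempotent of rank one with upper right entry $c$, and assume that $D/cD$
is Artinian. Then the upper right entry of $\epsilon E\epsilon^{-1}$ is an
$N$-th power for some $\epsilon\in U(D)$.
\end{lemma}

\begin{proof}
Let $L$ and $L'$ be the images of $E$ and $1-E$. Then $D^2=L\op L'$, and
$\det$ is a perfect pairing $L'\times L\to D$. For $\epsilon\in U(D)$,
write $e_1\epsilon=x+x'$ with $x\in L$, $x'\in L'$. The entry in question
is
$$\det(e_1,e_1\epsilon E\epsilon^{-1})=\det(e_1\epsilon,e_1\epsilon E)
=\det(x',x).$$
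For $v\in L$, applying $\tau_{r,v}$ keeps $x'$ and adds $r\det(x',v)v$ to
$x$. These vectors generate $O(x')L$, as one checks locally. So we may
change $x$ at will modulo $O(x')L$, and likewise $x'$ modulo $O(x)L'$.

By (\ref{pic}), $L=J^{\ot N}$ for an invertible module $J$, and the
pairing identifies $L'$ with $(J^*)^{\ot N}$. Start with $\epsilon=1$.
Then $c\in O(x')$, so $D/O(x')$ is Artinian. Over this ring $J$ is free,
$x$ generates $L$, and all units are $N$-th powers. Hence we may replace
$x$ by $y^{\ot N}$, where $y\in J$ is prescribed only modulo $O(x')J$. By
the Chinese remainder theorem, we can take $y$ nonzero at some point of
each one-dimensional component of $\Spec D$. Then $D/O(y^{\ot N})$ is
Artinian, and the same argument replaces $x'$ by $y'^{\,\ot N}$ with
$y'\in J^*$. Now $\det(x',x)=y'(y)^N$.
\end{proof}

The next lemma is the only place where sums of squares are needed.

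\begin{lemma}\label{norm}
Let $\Lambda\ne0$ be a reduced finite $K$-algebra in which $-1$ is a sum
of squares. Let $K'/K$ be a field extension of degree $m\ge2$, and put
$\Lambda'=\Lambda\ot K'$. For each $a\in\Lambda^*$ there is
$\lambda\in\Lambda'$ such that $\Nm_{\Lambda'/\Lambda}(\lambda)=a$,
$\Lambda'=K[\lambda]$ and $1-\lambda$ is a unit.
\end{lemma}

\begin{proof}
Each factor $F$ of $\Lambda$ is a complete discretely valued field. Its
residue field is $\mathbb C$, for otherwise $F\cong\BR((\pi))$, in which
$-1$ is not a sum of squares. So a finite extension $F'/F$ is totally
ramified, and the norm of a uniformizer is a uniformizer. Elements of $F$
of valuation zero are $[F':F]$-th powers by Hensel's lemma, hence norms.
Thus $F'^*\to F^*$ is onto, and it follows that $a=\Nm(\lambda_0)$ for
some $\lambda_0\in\Lambda'^*$.

For each $u\in\Lambda'^*$, the element $\lambda=\lambda_0u^m/\Nm(u)$ also
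has norm $a$. The other two conditions on $\lambda$ are Zariski open in
$u$, and $K$ is infinite, so it suffices to meet them over the algebraic
closure $\ol K$. There $\Lambda'$ becomes a product of blocks $\ol K^m$,
and $\Nm$ multiplies the coordinates in each block. As $m\ge2$, there is a
$\lambda$ of norm $a$ whose coordinates are distinct and different from
$1$; it meets both conditions. Taking $m$-th roots of coordinates, and
adjusting one root in each block, we get $\lambda/\lambda_0=u^m$ with
$\Nm(u)=1$.
\end{proof}

We come to the central computation.

\begin{lemma}\label{key}
Let $B$ be an affine $K$-algebra in which $-1$ is a sum of squares, and
let $(a,b,c)\in\Um(B^3)$. Assume that $C=B/bB$ has dimension $\le1$ and
that $\Lambda=C/cC$ is nonzero, reduced and finite over $K$. Then, for
each $N\ge1$, there are $\Psi,\gamma,\beta,w\in B[T]$, with $\Psi$ monic,
such that
$$(a,T,c)\sim(\Psi,\ \gamma,\ \beta^N+bw)\quad\text{over }B[T].$$
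\end{lemma}

\begin{proof}
{\it Step 1: extending the constants.}
Since $\Lambda$ is separable, the multiplication
$\Lambda\ot\Lambda\to\Lambda$ is the projection onto a direct factor. Lift
the idempotent of this factor to $e\in C\ot\Lambda$. Then $e(1-e)=ch$ for
some $h$, and
$$E=\begin{pmatrix}e&c\\ h&1-e\end{pmatrix}$$
is an idempotent of rank one. Apply (\ref{idem}) over
$C\ot\Lambda\ot\ol K$. Only finitely many scalars are involved. Hence there
are a field extension $K'/K$ of even degree $m$ and, with
$\Lambda'=\Lambda\ot K'$, an element $\epsilon\in U(C\ot\Lambda')$ such
that the upper right entry of $\epsilon E\epsilon^{-1}$ is an $N$-th power
$\beta_0^N$ in $C\ot\Lambda'$.

Choose $\lambda\in\Lambda'$ as in (\ref{norm}) for the image of $a$ in
$\Lambda^*$. The matrices $\rho=1+(\lambda-1)E$ and
$\delta=\diag(1,\lambda-1)$ have determinants $\lambda$ and $\lambda-1$,
so they are invertible. Since $U(C\ot\Lambda')$ is normal,
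$\delta\rho\delta^{-1}$ and $\delta\epsilon\rho\epsilon^{-1}\delta^{-1}$
lie in the same coset of it. Comparing first rows gives
\begin{equation}\label{eq1}
\bigl(1+(\lambda-1)e,\ c\bigr)\sim(*,\ \beta_0^N)
\quad\text{over }C\ot\Lambda'.
\end{equation}

{\it Step 2: row operations over $B[T]$.}
Let $\psi\in K[T]$ be the minimal polynomial of $\lambda$ over $K$, and
let $\ol\phi\in\Lambda[T]$ be its characteristic polynomial over
$\Lambda$. Then $\ol\phi(0)=a$ in $\Lambda$, as $m$ is even, and
$$K[T]/(\psi)=\Lambda'=\Lambda[T]/(\ol\phi).$$
Thus $\psi=\ol\phi\chi$ in $\Lambda[T]$. The two factors are comaximal
because $\psi$ is separable, so $\chi(\lambda)$ is a unit. Choose a monic
$r\in K[T]$ of degree $>m$ with $r(\lambda)=(1-\lambda)/\chi(\lambda)$.
Then $r$ is prime to $\psi$, and $\chi r=1-T+\ol\phi\,\ol q$ for a monic
$\ol q\in\Lambda[T]$.

Lift $\ol\phi,\ol q$ to monic polynomials $\phi,q\in B[T]$ with
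$\phi(0)=a$, and put $\alpha=T-\phi q$. In $\Lambda[T]$ we have
\begin{equation}\label{eq2}
\alpha\equiv T\pmod{\ol\phi},\qquad 1-\alpha=\chi r .
\end{equation}
The polynomial $\phi(1-\alpha)$ is monic and reduces to $\psi r$ modulo
$(b,c)$. So $\phi(1-\alpha)=\psi r+bw_1+cw_2$, with $w_1,w_2\in B[T]$ of
degree less than that of $\psi r$. Then $\Psi=\psi r+bw_1$ is monic, and
$$(a,T,c)\sim(\phi,T,c)\sim(\phi,\alpha,c)
\sim(\phi(1-\alpha),\alpha,c)\sim(\Psi,\alpha,c).$$

{\it Step 3: the last two entries.}
We have
$$B[T]/(b,\Psi)=C[T]/(\psi r)=(C\ot\Lambda')\times C[T]/(r),$$
where $T$ maps to $\lambda$ in the first factor. Modulo $c$, this factor
becomes
$$\Lambda\ot\Lambda'=\Lambda[T]/(\ol\phi)\times\Lambda[T]/(\chi),$$
and the projection to $\Lambda[T]/(\ol\phi)=\Lambda'$ is multiplication.
Hence $e$ becomes $(1,0)$, while $\alpha$ becomes $(T,1)$ by (\ref{eq2}).
So $\alpha\equiv1+(\lambda-1)e$ modulo $c$ in $C\ot\Lambda'$, and
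(\ref{eq1}) gives $(\alpha,c)\sim(*,\beta_0^N)$ over that ring. In
$C[T]/(r)$ we have $\alpha\equiv1$ modulo $c$ by (\ref{eq2}), so there
$(\alpha,c)\sim(1,0)$.

Combining the two factors and lifting the transvections, we get
$(\alpha,c)\sim(\gamma,\ \beta^N+bw+\Psi w')$ over $B[T]$ for suitable
$\gamma,\beta,w,w'$. The term $\Psi w'$ is removed with the first entry of
$(\Psi,\alpha,c)$.
\end{proof}

To dispose of the error term $bw$, we use the following property of a
$K$-algebra $S$. It is inherited by finite $S$-algebras.

\begin{itemize}
\item[(H)] If $M$ is a finite $S$-algebra, $z\in M$ and $N\ge1$, then
$1+t^kz$ is the $N$-th power of a unit of $M$ for all large $k$.
\end{itemize}

\begin{proposition}\label{free}
Let $n\ge2$, and let $R$ be a reduced affine $K$-algebra of dimension
$\le n$ in which $-1$ is a sum of squares. If $S$ is an $R$-algebra
satisfying {\rm(H)}, then every $v\in\Um(R^{n+1})$ is completable over
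$S$.
\end{proposition}

\begin{proof}
The row $v$ defines a morphism $\Spec R\to\mathbb P^n_K$. Its generic
fibre is finite and reduced, hence \'etale, as the characteristic is $0$.
So the fibre over a general point is finite and reduced. The pairs
consisting of a point of $\Spec R$ and a line through its image form a
scheme of dimension $\le2n-1$, and the variety of lines has dimension
$2n-2$. So the preimage of a general line has dimension $\le1$.

Multiply $v$ by a general element of $\GL_{n+1}(K)$, write
$v=(a,b,c,a_3,\dots,a_n)$, and put $B=R/(a_3,\dots,a_n)$. By the above,
$\dim B/bB\le1$, and $\Lambda=B/(b,c)$ is reduced and finite over $K$. If
$\Lambda=0$, then $v\sim e_1$. Otherwise apply (\ref{key}) with $N=n!$.

Put $\ol S=S\ot_RB$ and $M=\ol S[T]/(\Psi,\gamma)$. This is a finite
$S$-algebra because $\Psi$ is monic. In $B[T]$ we have the equality of
ideals $(\Psi,\gamma,\beta^N,b)=(a,T,c,b)=(1)$. Hence $y\beta^N+y'b=1$ for
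some $y,y'\in M$. In $M_k=M/(b-t^kT)$ this gives
$$y\beta^N=1-t^kTy',\qquad y(\beta^N+bw)=1+t^kT(yw-y').$$
By (H) for $M$, we can fix $k$ so that the right sides are $u_1^N$ and
$u_2^N$ with $u_1,u_2$ units. Then $\beta^N+bw=(\beta u_2/u_1)^N$ in
$M_k$.

Now substitute $T=t^{-k}b$ in (\ref{key}). The quotient of $\ol S$ by the
first two entries of the resulting row is $M_k$. Therefore
$(a,t^{-k}b,c)\sim(*,*,z^N)$ over $\ol S$ for some $z\in S$, and so
$$(a,t^{-k}b,c,a_3,\dots,a_n)\sim(*,*,z^N,a_3,\dots,a_n)
\quad\text{over }S.$$
The right side is completable by (\ref{suslin}), and the left side is $v$
times an invertible diagonal matrix.
\end{proof}

We pass to projective modules by Keshari's doubling argument
(\cite{K2}, \S3), which we give in full.

\begin{proposition}\label{proj}
Let $R$ be an affine $K$-algebra in which $-1$ is a sum of squares, and
let $S$ be an $R$-algebra satisfying {\rm(H)}. Let $P$ be a projective
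$R$-module of rank $\ge\dim R$, let $(a,p)\in\Um(R\op P)$, and put
$Q=(R\op P)/R(a,p)$. Then $P\ot_RS\cong Q\ot_RS$.
\end{proposition}

\begin{proof}
Splitting $R$ into factors, we may assume that $P$ has constant rank $n$.
If $n\le1$, then $Q\cong P$ by taking determinants, so let $n\ge2$. We may
also assume $R$ reduced, since projective modules that are isomorphic
modulo a nilpotent ideal are isomorphic. It suffices to find an
automorphism of $(R\op P)\ot_RS$ taking $(1,0)$ to $(a,p)$.

The module $P$ becomes free over the total ring of fractions of $R$.
Clearing denominators, we get a non-zero-divisor $s\in R$ and maps
$$\iota:R^{n+1}\to R\op P,\qquad\pi:R\op P\to R^{n+1}$$
with $\pi\iota=s$, $\iota\pi=s$ and $\iota(e_1)=(1,0)$. As
$\dim R/s^2R<n$, (\ref{bass}) allows the moves
$(a,p)\to(a,p+aq)\to(1,p+aq)\to(1,0)$ modulo $s^2$. They are made by
automorphisms of the forms $(x,y)\mapsto(x,y+xq)$ and
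$(x,y)\mapsto(x+\xi(y),y)$, which lift to $R\op P$. So we may assume that
$(a,p)\equiv(1,0)$ modulo $s^2$. Then $(a,p)=\iota(e_1+sw)$ for some
$w\in R^{n+1}$, and $e_1+sw$ is unimodular because its image is.

The ring $R'=R[X]/(X^2-sX)$ is finite over $R$. It is reduced, since
$X\mapsto(0,s)$ embeds it in $R\times R$. Each prime of $R'$ contains $X$
or $X-s$, so the row $e_1+Xw$ is unimodular. By (\ref{free}), it equals
$\Delta(e_1)$ for an invertible matrix $\Delta$ over $S\ot_RR'$. The matrix
$\Delta_0$ obtained by setting $X=0$ is invertible and fixes $e_1$. Write
$\Delta\Delta_0^{-1}=1+X\mu$, where $\mu$ has entries in $S$. Setting
$X=s$, we find that $1+s\mu$ is invertible and takes $e_1$ to $e_1+sw$.

Since $1+\mu\pi\iota=1+s\mu$ is invertible, so is $1+\iota\mu\pi$.
Finally,
$$(1+\iota\mu\pi)\,\iota(e_1)=\iota\,(1+s\mu)(e_1)=(a,p).\qedhere$$
\end{proof}

A standard approximation argument takes us back from the completion.

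\begin{lemma}\label{descent}
Let $\wh A$ be the $f$-adic completion of a ring $A$, and put
$S=\wh A[1/f]$. If projective $A_f$-modules $P$ and $Q$ become isomorphic
over $S$, then $P_g\cong Q_g$ for some $g\in1+fA$.
\end{lemma}

\begin{proof}
Write an isomorphism over $S$ as $\theta=\sum s_i\theta_i$, with
$s_i\in S$ and $\theta_i\in\Hom(P,Q)$. The polynomial
$\det(1+\sum X_i\theta^{-1}\theta_i)$ has coefficients in $S$ and constant
term $1$. So, for large $k$, its values at arguments from $f^k\wh A$ come
from $1+f\wh A$ and are units. Choose $x_i\in A_f$ with $x_i-s_i$ in the
image of $f^k\wh A$. Then $\theta'=\sum x_i\theta_i:P\to Q$ becomes an
isomorphism over $S$. Since $\wh A$ is faithfully flat over $A_{1+fA}$,
the map $\theta'$ is already an isomorphism after inverting $1+fA$, and
hence after inverting one element of this set.
\end{proof}

We can now prove the theorem stated in the introduction.

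\begin{theorem}\label{final}
Suppose that $A$ is an affine $\BR$-algebra of dimension $d$ and that no
real maximal ideal of $A$ contains the element $f$. If $P$ is a projective
$A$-module of rank at least $d-1$ and $(a,p)\in\Um(A_f\op P_f)$, then
$Q=(A_f\op P_f)/A_f(a,p)$ is extended from $A$.
\end{theorem}

\begin{proof}
Let $\wh A$ and $S$ be as in (\ref{descent}). The map $t\mapsto f$ makes
$S$ a $K$-algebra, and $S$ satisfies (H). Indeed, if $z$ lies in a finite
$S$-algebra, then $f^jz$ is integral over $\wh A$ for some $j$. The ring
$\wh A[f^jz]$ is finite over $\wh A$, hence $f$-adically complete, and for
$k>j$ the binomial series for $(1+f^kz)^{1/N}$ converges in it to a unit.

By (\ref{real}) for $A/fA$, there are $x_i,h\in A$ with
$1+\sum x_i^2=fh$. The binomial series gives $y\in\wh A$ with
$(1-fh)y^2=1$, and then $\sum(x_iy)^2=-1$. Let $R$ be the $K$-subalgebra of
$S$ generated by $y$ and the image of $A$. It is an $A_f$-algebra, it is
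affine over $K$, and $-1$ is a sum of squares in it. Counting
transcendence degrees shows that $A\ot_{\BR[t]}\BR(t)$ has dimension
$\le d-1$. Extending scalars to $K$, inverting $1-fh$ and adjoining a
square root do not raise the dimension, so $\dim R\le d-1$.

By (\ref{proj}), $P_f$ and $Q$ become isomorphic over $S$. By
(\ref{descent}), $P_{fg}\cong Q_g$ for some $g\in1+fA$. The open sets
$\Spec A_f$ and $\Spec A_g$ cover $\Spec A$, so $Q$ and $P_g$ glue to a
projective $A$-module whose localization at $f$ is $Q$.
\end{proof}

\begin{remark}
The proof works unchanged with any real closed field in place of $\BR$.
Also, only the final gluing uses that $P_f$ comes from $A$. Applying the
rest of the proof to the rings $A_g$, $g\in1+fA$, shows that projective
$A_{f(1+fA)}$-modules of rank $\ge d-1$ are cancellative. This recovers
(\cite{K1}, Proposition 3.9).
\end{remark}

\end{document}
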